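\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cG}{{\cal G}}

\begin{document}

\title{Odd-frequency order without BCS order in a 1-D generalized $t$-$J$ model:\\ exact results}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A one-band $t$-$J$ chain with ordinary hopping and a finite-range, $SU(2)$ invariant multi-spin exchange is introduced, and all its ground states are found. It is shown that the odd-frequency singlet correlation function reduces to a pair correlation function of the XXZ chain, while nearest-neighbor BCS correlations decay exponentially. At the boundary of phase separation the odd-frequency channel has true long-range order at every doping, and BCS pairs of every size and spin remain short ranged. The uniform gap function is nonzero and exactly odd in time. In a closely related model the composite operator of Balatsky and Bon\v ca itself orders. In the open $t$-$J$-$h$ chain, by contrast, the uniform odd-frequency amplitude between ground states vanishes identically.
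\end{abstract}

\maketitle

A gap function odd in frequency ({\it odd} gap below) was proposed by Berezinskii for triplet pairs \cite{ber} and by Balatsky and Abrahams for singlet pairs \cite{ba}. Its equal-time order parameter is a composite operator, in which a Cooper pair is bound to a spin or density fluctuation \cite{ek,abss}. Balatsky and Bon\v ca \cite{bb} derived such operators for the $t$-$J$ chain in a staggered field $h$ and compared their correlations with the BCS ones on up to 16 sites. The BCS channel was the stronger one. They suggested that frustration and doping might make the {\it odd} channel dominant near phase separation, and might even produce long-range order.

The closest later results concern Kondo chains, which contain local moments in addition to the electrons. There bosonization gives power-law composite pairing \cite{zke,cgt,zt}. The leading mode is staggered, and symmetry allows it to mix with ordinary singlet pairs of the same wave vector \cite{bfk}. More recently a number-conserving criterion for {\it odd} order was formulated and illustrated with pairs bound to magnons \cite{tzsgb}. In the exactly solvable fermionic Tonks-Girardeau gas the {\it odd} amplitude accompanies an ordinary condensate and is confined to the boundary \cite{wong}. We know of no published one-band lattice model in which {\it odd} order without BCS order has been proved.

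In this paper we construct such a model in the Hilbert space of the $t$-$J$ chain. First, we show that the symmetry in time of the gap function is fixed by a mirror parity of the ground states. In the $t$-$J$-$h$ model this parity always has the BCS value. Next, we find a spin state with the opposite parity and an exchange interaction that selects it. Finally, we compute the correlations in both channels. The construction uses the spin-charge factorization of Ogata and Shiba \cite{os}, which was applied to a dimerized spin background in Ref.~\cite{olr}, and the theory of matrix product states \cite{aklt,fnw,nach}. Inversion parity as a label of such states is familiar from Ref.~\cite{pbto}. The new ingredient is a spin-1/2 singlet state whose parity per electron pair is opposite to that of a product of dimers.

The main conclusion is that the scenario of Ref.~\cite{bb} is realized in a Hermitian, translation invariant, finite-range model. At the onset of phase separation the {\it odd} correlations tend to a nonzero constant and the BCS correlations decay exponentially. The exchange that achieves this is designed for the purpose and is not meant to describe a material.

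Consider $N$ electrons on an open chain of $L$ sites without double occupancy. All operators $c_{i\alpha}$ are projected. We use the basis $c^\dagger_{x_1\alpha_1}\cdots c^\dagger_{x_N\alpha_N}|0\rangle$ with $x_1<\dots<x_N$. The Hilbert space is then the product of a charge factor, described by hard-core bosons $b_i$, and a squeezed chain of $N$ spins. The hopping
\begin{equation}
H_t=-t\sum_{i\alpha}(c^\dagger_{i\alpha}c_{i+1,\alpha}+{\rm H.c.}),\qquad t>0,
\end{equation}
acts on the charge factor only. For ground states $\Psi_N$ and $\Psi_{N-2}$ we define the uniform gap function
\begin{equation}
F(d,\tau)=\sum_i\langle\Psi_{N-2}|T_\tau\, c_{i\up}(\tau)\,c_{i+d,\dn}(-\tau)|\Psi_N\rangle ,
\label{F}
\end{equation}
where $c(\tau)=e^{\tau H}ce^{-\tau H}$. As in Ref.~\cite{bb}, the {\it odd} singlet field is obtained from the time derivative of the pair:
\begin{align}
\Gamma_{ij}&=\epsilon_{\alpha\beta}(\dot c_{i\alpha}c_{j\beta}-c_{i\alpha}\dot c_{j\beta})
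=\epsilon_{\alpha\beta}(Hc_{i\alpha}c_{j\beta}+c_{i\alpha}c_{j\beta}H-2c_{i\alpha}Hc_{j\beta}),
\label{Gamma}\\
\Delta^{odd}_i&=\tfrac12(\Gamma_{i,i+1}-\Gamma_{i+1,i}).
\label{odd}
\end{align}
The difference in Eq.~(\ref{odd}) removes the even cusp proportional to $|\tau|$. For Heisenberg exchange, Ref.~\cite{bb} arrived at the composite operator
\begin{equation}
\Delta^{comp}_i=(\vec S_{i-1}+\vec S_{i+2})\cdot(\sigma^y\vec\sigma)_{\alpha\beta}\,c_{i\alpha}c_{i+1,\beta}.
\label{comp}
\end{equation}
By a BCS field of size $d$ we mean the singlet or a triplet component of $c_{i\alpha}c_{i+d,\beta}$.

We first examine the symmetry of Eq.~(\ref{F}). Let $\bar\imath=L+1-i$, and let $B$ be the mirror reflection combined with a spin rotation: $c_{i\up}\to c_{\bar\imath\dn}$, $c_{i\dn}\to-c_{\bar\imath\up}$. Suppose that $B$ commutes with $H$ and that $B\Psi_N=\zeta_N\Psi_N$ with $\zeta_N=\pm1$. Under $B$ the time-ordered product $c_{i\up}(\tau)c_{j\dn}(-\tau)$ becomes $c_{\bar\jmath\up}(-\tau)c_{\bar\imath\dn}(\tau)$. Since $\bar\imath-\bar\jmath=j-i$,
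\begin{equation}
F(d,-\tau)=\zeta_N\zeta_{N-2}\,F(d,\tau).
\label{rule}
\end{equation}

Apply this to the $t$-$J$-$h$ model without second-neighbor hopping,
\begin{equation}
H_{tJh}=H_t+J\sum_i(\vec S_i\cdot\vec S_{i+1}-\tfrac14n_in_{i+1})-h\sum_i(-1)^iS^z_i ,
\end{equation}
with $J>0$, even $L$ and $N$, and $S^z=0$. After Marshall's sign change on the squeezed chain, all off-diagonal elements are nonpositive and connect all configurations \cite{lm}. By the Perron-Frobenius theorem the lowest state is unique and has nonzero weight on every configuration. Among these is a product of $N/2$ factors $c^\dagger_{i\up}c^\dagger_{\bar\imath\dn}$, which is invariant under $B$. Hence $\zeta_N=1$ for every $N$, and $F$ is exactly even in $\tau$ for all $J>0$, $h$ and doping. In this model doping cannot generate a uniform {\it odd} amplitude between ground states.

We therefore need $\zeta_N$ to alternate when a pair is added. Group the spins of the squeezed chain into cells of two. Introduce states $|c\rangle$, $c=0,1,2,3$ (mod 4), and the matrices
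\begin{equation}
X=\sum_c|c\rangle\langle c+1|,\qquad Y=y\,(|1\rangle\langle1|-|0\rangle\langle0|),\qquad y=1/\sqrt2 .
\end{equation}
To the four states of a cell we assign $8\times8$ matrices acting on ${\mathbb C}^4\otimes{\mathbb C}^2$:
\begin{equation}
A_{\up\dn}=\tfrac12(X+Y\sigma^z),\quad A_{\dn\up}=\tfrac12(-X+Y\sigma^z),\quad
A_{\up\up}=-Y\sigma^+,\quad A_{\dn\dn}=Y\sigma^- .
\label{A}
\end{equation}
A singlet cell thus carries $X$. A triplet cell carries $Y$ times the AKLT matrix \cite{aklt}, so a spin rotation conjugates all the $A$'s by a unitary on ${\mathbb C}^2$. For a configuration $w$ of several cells, $A_w$ denotes the ordered product.

There are two groupings into cells, $p=0$ and $p=1$. On an interval of $k$ spins let $\cG^p_k$ be spanned by the vectors $\sum_w\Tr(MA_w)|w\rangle$ on the complete cells, with any matrix $M$, times any state of the unpaired end spins. Put $\cG_k=\cG_k^0+\cG_k^1$. Our model is
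\begin{align}
H&=H_c+J\sum_i\Pi_i+J'\sum_i\Pi'_i,\qquad J,J'>0,\label{H}\\
H_c&=H_t+v\sum_i(n_i-n_{i+1})^2 .
\end{align}
Here $\Pi_i$ vanishes unless the sites $i,\dots,i+27$ are all occupied. It then acts on their spins as the projector $\Pi$ onto the orthogonal complement of $\cG_{28}$. The term $\Pi_i'$ is an exchange across a hole. It vanishes unless site $i$ is empty and the three sites on each side of it are occupied. It then equals the sum of two projectors $P^{5/2}$ onto total spin $5/2$, one for the first five and one for the last five of these six electrons.

The charge part $H_c$ is the XXZ chain. It is free at $v=0$, and $v=t$ is its isotropic ferromagnetic point, beyond which it phase separates. Its ground state $\phi_N$ is unique and positive, and we write $\langle\cdots\rangle_c$ for averages in it. We treat two cases:
\begin{itemize}
\item $v<t$, with $N$ minimizing the energy at a fixed chemical potential $\mu>2(v-t)$;
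\item $v=t$, with $N/L\to\rho$ and $0<\rho<1$.
\end{itemize}
Correlations at distance $r$ are taken in the bulk, with both ends of the chain receding at fixed $r$. We shall prove the following statements. The first two hold in every ground state of $H$.

a) In both cases
\begin{align}
&\langle\Delta_i^{odd\,\dagger}\Delta^{odd}_{i+r}\rangle=(gJ')^2\langle Q_i^\dagger Q_{i+r}\rangle_c+O(e^{-r/\xi}),\qquad g=\frac{3\sqrt2}{320},\label{main}\\
&Q_i=b_ib_{i+1}\,n_{i-2}n_{i-1}n_{i+2}n_{i+3}\,(n_{i-3}+n_{i+4}),
\end{align}
with $\xi<\infty$. The correlations of BCS triplets of any size, and of BCS singlets of size $d\le3$, are $O(e^{-r/\xi})$.

b) At $v=t$ the correlations of every BCS field are $O(e^{-r/\xi})$, whereas
\begin{equation}
\lim_{r\to\infty}\langle\Delta_i^{odd\,\dagger}\Delta^{odd}_{i+r}\rangle=\frac{9}{12800}\,J'^2\rho^{12}(1-\rho)^2>0 .
\label{lro}
\end{equation}

c) For even $N$ there are singlet ground states for which $F(d,\tau)$ is odd in $\tau$ for all $d$ and $v$. At $v=t$ its slope $\partial_\tau F(1,0)$ is proportional to $L$, with a nonzero coefficient.

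d) There is a finite-range Hamiltonian $\tilde H$, with the same symmetries and spectrum as $H$, for which at $v=t$ the operator (\ref{comp}) has long-range order in every ground state, at all but finitely many $\rho$. Its BCS correlations again decay exponentially.

We begin with three properties of the matrices (\ref{A}). The first concerns reflection. Let $\Omega|c\rangle=(-1)^c|1-c\rangle$ and $W=\Omega\otimes\sigma^y$. Then $\Omega X^T\Omega^{-1}=-X$, $\Omega Y^T\Omega^{-1}=-Y$ and $\sigma^y\vec\sigma^{\,T}\sigma^y=-\vec\sigma$. It follows that
\begin{equation}
WA_w^TW^{-1}=A_{w^R},
\label{mirror}
\end{equation}
where $w^R$ is the spin configuration $w$ read backwards. A product of dimers would instead acquire a factor $-1$ per cell. The space $\cG_k$ is invariant under reversal, spin rotations and complex conjugation. Hence $H$ is invariant under reflection, $SU(2)$ and time reversal, and in the bulk under translation by one site.

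The second property is a spanning property. Put $Z=X-Y$. Then
\begin{equation}
E\equiv A_{\dn\up}A_{\up\up}A_{\up\dn}=\tfrac14\,ZYZ\otimes\sigma^+,\qquad
ZYZ=y\begin{pmatrix}-y^2&-2y&1&0\\0&y^2&-y&0\\0&0&0&0\\-y&-1&0&0\end{pmatrix}.
\label{E}
\end{equation}
For every $n\ge13$, the products $A_wEA_{w'}$ with $n$ cells in total span all $8\times8$ matrices. Indeed, linear combinations of the $A$'s give $X$ and each $Y\sigma^a$. For $m\ge1$,
\begin{equation}
X^jY^mXY\,(ZYZ)\,YX^k\propto|{-j}\rangle\langle1+k|
\end{equation}
with a nonzero coefficient. This product has $j+k+m+6$ cells, so all $0\le j,k\le3$ occur at any length $n\ge13$. Its spin factor is $\sigma^+$ with freely chosen Pauli matrices on both sides, and these products span the $2\times2$ matrices.

The third property concerns the transfer map ${\cal T}(M)=\sum_wA_wMA_w^\dagger$, where the sum is over one cell. For $M$ trivial in spin, ${\cal T}(M)=\frac12XMX^T+\frac32YMY$. One checks that
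\begin{equation}
D_R={\rm diag}(4,2,1,2)\otimes1,\qquad D_L={\rm diag}(2,4,2,1)\otimes1
\end{equation}
are fixed points of $\cal T$ and of its adjoint, and that $\Tr D_LD_R=40$. If the products of some fixed length span all matrices, the leading eigenvalue of the transfer map is simple and all others are smaller in modulus \cite{fnw,sanz}. Therefore
\begin{equation}
{\cal T}^n(M)=\tfrac1{40}D_R\Tr(D_LM)+O(\kappa^n)\,\|M\| .
\label{T}
\end{equation}
Here and below $\kappa<1$ is a constant that may change from line to line.

We now find the ground states, by the method of Refs.~\cite{fnw,nach}. Since $A_{\up\up}^2=0$, two adjacent cells never have total spin 2. Any five consecutive spins contain two adjacent cells, so $P^{5/2}$ annihilates $\cG_N$. By construction $\Pi$ annihilates it as well, on any 28 consecutive spins.

For $k\ge27$ we have $\cG^0_k\cap\cG^1_k=0$. A common vector has no component with $\up\up\up\up$ on two cells of the grouping 1. In the grouping 0 this says that $\Tr(MA_wEA_{w'})=0$ for all $w,w'$. There are at least 13 complete cells, so $M=0$.

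Next let $k\ge28$, and let a vector on $k+1$ spins belong to $\cG_k$ both on its first and on its last $k$ spins. Decompose it according to $p$ in both ways. The two decompositions agree, because the sum over $p$ is direct on the $k-1$ common spins. For a given $p$, if one of the two intervals contains all the complete cells, that component already lies in $\cG^p_{k+1}$. Otherwise its coefficients are
\[
\Tr(M_eA_uA_w)=\Tr(M'_uA_wA_e),
\]
where $u$ and $e$ are the first and last cells and $w$ has at least 13 cells. Then $M_eA_u=A_eM'_u$. Multiplying by $D_RA_u^\dagger D_R^{-1}$ and summing over $u$ gives $M_e=A_eM$ with $M$ independent of $e$. So this component also lies in $\cG^p_{k+1}$. By induction, for $N\ge28$ the common kernel of all translates of $\Pi$ is $\cG_N$.

The exchange terms in Eq.~(\ref{H}) are nonnegative, and $\phi_N$ has nonzero weight on configurations with all electrons adjacent. The ground states of $H$ are therefore precisely
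\begin{equation}
\Psi=\phi_N\otimes\chi,\qquad \chi=\chi_0+\chi_1,\qquad\chi_p\in\cG^p_N .
\label{gs}
\end{equation}

A pairing field removes two spins from the squeezed chain, so we need the amplitude for this process. Let $K$ be a linear map from $m$ consecutive spins to $m-2$ spins. Pad it with identities so that it acts on complete cells, and define
\begin{equation}
a_p(K)=\sum_{w',w}\langle w'|K|w\rangle\,(A_{w'},A_w),\qquad (M',M)=\tfrac1{40}\Tr(M'^\dagger D_LMD_R).
\label{a}
\end{equation}
The index $p$ (mod 2) is 0 if the first spin of $K$ begins a cell and 1 otherwise. Further padding does not change $a_p$, because $D_L$ and $D_R$ are fixed points. The amplitude obeys three rules.
\begin{itemize}
\item[(i)] It is invariant under spin rotations of $K$.
\item[(ii)] For the reversed map, $a_p(K^R)=a_{p+m}(K)$. This follows from Eq.~(\ref{mirror}), since conjugation by $W$ interchanges $D_L$ and $D_R$.
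\item[(iii)] It vanishes if $K$ begins or ends with a factor $\Pi$ or $P^{5/2}$ acting on consecutive spins.
\end{itemize}

Let $K$ and $K'$ act after the first $k$ and $k'$ spins of a normalized $\chi$. Let $N_1$, $N_2$, $N_3$ be the numbers of spins to the left of, between, and to the right of the two maps. Then
\begin{equation}
\langle K\chi|K'\chi\rangle=\sum_p\|\chi_p\|^2\,a_{p+k}(K)^*\,a_{p+k'}(K')+O(\kappa^{N_1}+\kappa^{N_2}+\kappa^{N_3}).
\label{cluster}
\end{equation}
For the terms diagonal in $p$, this results from using Eq.~(\ref{T}) on the three stretches. The error is uniform in $\chi_p$, since by the spanning property and Eq.~(\ref{T}) the norm of $\chi_p$ controls those of its matrices $M$. For the cross terms, let $\gamma<1$ be the cosine of the smallest angle between $\cG^0_{27}$ and $\cG^1_{27}$. Removing two spins preserves the grouping. Each disjoint block of 27 spins between the two maps thus contributes a factor $\gamma$ to the bound on the overlap. The same argument gives $\sum_p\|\chi_p\|^2=1+O(\kappa^N)$.

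Now let $O$ be any operator that acts on a finite interval of sites and removes two electrons. Write $O=\sum|\eta'\rangle\langle\eta|\otimes O_{\eta'\eta}$, where $\eta,\eta'$ are occupation patterns of the interval and $O_{\eta'\eta}$ are spin maps. Define the charge operators
\begin{equation}
O^\pm=\tfrac12\sum_{\eta',\eta}\,[a_0(O_{\eta'\eta})\pm a_1(O_{\eta'\eta})]\;|\eta'\rangle\langle\eta| .
\end{equation}
We apply Eq.~(\ref{cluster}) for each charge configuration and sum, bounding products of two amplitudes of $\phi_N$ in the error by the mean of their squares. This gives
\begin{align}
\langle O_i^\dagger O_j\rangle&=\sum_p\|\chi_p\|^2\,\langle O_i^{(p)\dagger}O_j^{(p)}\rangle_c+O(\langle\kappa^{N_1}+\kappa^{N_2}+\kappa^{N_3}\rangle_c),\label{reduce}\\
O_i^{(p)}&=O_i^++(-1)^{p+N_{<i}}\,O_i^- ,\nonumber
\end{align}
where $N_{<i}$ counts the electrons to the left of the support of $O_i$.

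The error in Eq.~(\ref{reduce}) is $O(e^{-r/\xi})$ in the bulk. At $v=t$ the state $\phi_N$ gives equal weight to all configurations. In the limit the occupations are independent, so $n$ sites contribute $(1-\rho+\rho\kappa)^n$.

For $v<t$ we use an argument from Ref.~\cite{akl}. Let ${\cal H}=H_c-\mu N$, and let ${\cal H}_0$ be the same operator without the two bonds that bound an interval $I$ of $n$ sites. Let $E_0$ be the lowest eigenvalue of ${\cal H}_0$. A product state of small density $\rho'$ has energy $\rho'[2(v-t)(1-\rho')-\mu]<0$ per site. On the other hand, the energy in $I$ is bounded below by $-CN_I$, where $N_I$ is the number of electrons in $I$. Hence there are $\theta,\theta'>0$ such that ${\cal H}_0-E_0\ge\theta'n-C$ whenever $N_I\le\theta n$. For small $\lambda>0$, the expansion in nested commutators bounds $\|e^{\lambda{\cal H}_0}e^{-\lambda{\cal H}}\|$ independently of $L$ and $I$ \cite{araki}. The lowest energies of $\cal H$ and ${\cal H}_0$ differ by a bounded amount, so $\|e^{\lambda({\cal H}_0-E_0)}\phi_N\|\le C$. The probability that $N_I\le\theta n$ is then at most $Ce^{-2\lambda\theta'n}$, and $\langle\kappa^{N_I}\rangle_c$ is exponentially small in $n$.

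We can now compare the two channels. For BCS triplets, $O^\pm=0$ by rule (i). For a BCS singlet of size $d$, the spin maps are the contractions $s_{1m}=\langle\up_1\dn_m|-\langle\dn_1\up_m|$ with $2\le m\le d+1$, up to sign. They change sign under reversal, so rule (ii) gives
\begin{equation}
a_p(s_{1m})=-a_{p+m}(s_{1m}).
\end{equation}
Thus $O^+=0$ for all $d$, and both amplitudes vanish for even $m$. They vanish for $m=3$ too, because every rotation invariant map from three spins to one is a combination of $s_{12}$ and $s_{23}$. Hence $O^\pm=0$ for $d\le3$, which proves the BCS part of a).

The {\it odd} channel requires one explicit amplitude. On six spins let $\langle k|$ be the configuration with only spin $k$ down, and let $f_k=a_1(|{\up\up\up\up}\rangle\langle k|)$. The corresponding $a_0$ is zero, because $A_{\up\up}^2=0$. For the same reason $f_1=f_6=0$. Rule (ii) gives $f_k=f_{7-k}$. Also $\sum_kf_k=0$, since the six spins cannot have total spin 3.

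It remains to find $f_3-f_2$. Both padding spins must point down, and $A_{\up\dn}-A_{\dn\up}=X$. Therefore $f_3-f_2=(E,E')$, where
\begin{equation}
E'=A_{\dn\up}XA_{\up\up}A_{\up\dn}=\tfrac14\,ZXYZ\otimes\sigma^+,\qquad
ZXYZ=y\begin{pmatrix}0&-y^2&y&0\\0&0&0&0\\-y&-1&0&0\\0&-y&1&0\end{pmatrix}.
\end{equation}
This matrix shares with Eq.~(\ref{E}) only the entries $(0,1)$, $(0,2)$ and $(3,1)$. Their weights from $D_L$ and $D_R$ are 4, 2 and 2. So $(E,E')=y^2(8y^3+2y+2y)/640=y/160$, and
\begin{equation}
(f_1,\dots,f_6)=f\,(0,-1,1,1,-1,0),\qquad f=\sqrt2/640 .
\label{f}
\end{equation}
Suppose that a rotation invariant map $K$ from six spins to four has its image in the spin-2 subspace. It is fixed by the row $\langle{\up\up\up\up}|K=\sum_ku_k\langle k|$. The average of $|{\up\up\up\up}\rangle\langle{\up\up\up\up}|K$ over rotations is $K/5$, so by rule (i)
\begin{equation}
a_0(K)=0,\qquad a_1(K)=5\sum_ku_kf_k .
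\label{five}
\end{equation}

Insert the Hamiltonian (\ref{H}) into $\Gamma_{i,i+1}$, Eq.~(\ref{Gamma}). Terms of $H$ that touch neither site cancel. The terms of $H_c$ contract two neighboring spins of the squeezed chain, and so have zero amplitude. The exchange terms in $Hcc$ and $ccH$ have zero amplitude by rule (iii). The same is true of those exchange terms in $c_iHc_{i+1}$ that do not touch site $i+1$, since they commute with $c_{i+1}$. That site is empty after $c_{i+1}$ has acted, so the only remaining term is $\Pi'_{i+1}$.

This term requires the seven sites $i-2,\dots,i+4$ to be occupied initially. Number their spins $1,\dots,7$. Including the fermion sign, its spin map is
\begin{equation}
2J'\,s_{34}\,(P^{5/2}_{12356}+P^{5/2}_{23567}).
\end{equation}
The first term acts on spins $1,\dots,6$ and has the row $\langle4|-\frac15\sum_{k\ne4}\langle k|$. The second acts on spins $2,\dots,7$ and, after renumbering, has the row $\langle3|-\frac15\sum_{k\ne3}\langle k|$. In both the four remaining spins have spin 2. By Eqs.~(\ref{f}) and (\ref{five}), each gives $6f$ in one grouping and zero in the other. The two terms are shifted by one spin, so the total is $a_0=a_1=12J'f$.

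The operator $-\Gamma_{i+1,i}$ is treated in the same way, with the sites $i-3,\dots,i+3$ occupied. Its spin map is $-2J's_{45}(P^{5/2}_{12356}+P^{5/2}_{23567})$, the reverse of the previous one, and it has the same amplitude. For $O=\Delta^{odd}$ we thus have $O^-=0$ and $O^+=6fJ'Q$. Equation~(\ref{reduce}) now gives Eq.~(\ref{main}) with $g=6f$, which completes the proof of a).

We turn to the boundary of phase separation, $v=t$. Local averages in $\phi_N$ converge to those of the product state $\bigotimes_i(\sqrt{1-\rho}\,|0\rangle+\sqrt\rho\,|1\rangle)$, which we denote by $\langle\cdots\rangle_\rho$. The term of Eq.~(\ref{reduce}) with two factors $O^-$ contains the string $(-1)^{N_2}$, and is $O(|1-2\rho|^r)$. The terms with one factor $O^-$ contain $(-1)^{N_1}$. Given the occupations on and between the two supports, $N_1$ has a hypergeometric distribution. This distribution is unimodal and its maximum tends to zero in the bulk, so the alternating sum tends to zero. For every local pairing field we obtain
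\begin{equation}
\langle O_i^\dagger O_{i+r}\rangle=|\langle O^+\rangle_\rho|^2+O(e^{-r/\xi}).
\label{boundary}
\end{equation}
All BCS fields have $O^+=0$, and $\langle Q\rangle_\rho=2\rho^6(1-\rho)$. This proves b).

To prove c), take $\chi_N=\sum_w\Tr(A_w)|w\rangle$ with $N$ even. This state is a singlet, and by Eq.~(\ref{mirror}) it is invariant under reversal. The state $\phi_N$ is mirror symmetric too. Reflection reverses the order of $N$ fermion operators, so $\zeta_N=(-1)^{N/2}$. By Eq.~(\ref{rule}), $F(d,\tau)$ is odd in $\tau$. Spin and mirror symmetry give
\[
\partial_\tau F(1,0)=\tfrac12\sum_i\langle\Psi_{N-2}|\Delta^{odd}_i|\Psi_N\rangle .
\]
By Eq.~(\ref{T}), $\|\chi_N\|=1+O(\kappa^N)$ and $\langle\chi_{N-2}|K|\chi_N\rangle=a_p(K)+O(\kappa^N)$ wherever $K$ acts. At $v=t$ it follows that
\begin{equation}
\lim_{L\to\infty}L^{-1}\partial_\tau F(1,0)=gJ'\rho^6(1-\rho)\neq0 .
\end{equation}

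The slow decay in the {\it odd} channel is not confined to $v=t$. At $v=0$ the charges are free fermions with Fermi momentum $k=\pi\rho$ and propagator $\sin kr/\pi r$. Apply Wick's theorem to Eq.~(\ref{main}). The terms with two propagators joining the two operators give
\begin{equation}
\langle Q_i^\dagger Q_{i+r}\rangle_c=\frac{|q(k)|^2}{\pi^2r^2}+O(r^{-3}),\qquad q(k)=\sum_{x<x'}q_{xx'}(k)\sin k(x'-x).
\end{equation}
Here $q_{xx'}$ is the coefficient left after all operators in $Q_i$, except two annihilation operators at $x$ and $x'$, are contracted among themselves. The function $q(k)$ is entire. At $k=\pi$ the only nonzero coefficient is $|q_{i,i+1}|=2$, so $q'(\pi)\ne0$. Therefore the {\it odd} correlation decays as $r^{-2}$ at all but finitely many densities, while the nearest-neighbor BCS correlations decay exponentially.

For other $|v|<t$ one may insert the standard Luttinger liquid asymptotics of the XXZ chain \cite{lp}, which we do not prove and which a)--d) do not use. At $\rho=1/2$ they give $r^{-\nu}$ for the {\it odd} channel, with $\nu=(4/\pi)\arccos(v/t)$. The string term, which survives only for singlets of size $d\ge4$, decays as $r^{-\nu-1/\nu}$. On this basis the {\it odd} channel leads throughout the liquid phase, and its structure factor diverges for $v>t/\sqrt2$.

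Finally, we consider the operator $\Delta^{comp}$ of Eq.~(\ref{comp}). Its spin maps take three spins to one, so in the model (\ref{H}) it has zero amplitude. A local coupling of spin to charge changes this. Define a unitary $U$ as follows. Wherever twelve consecutive sites have the occupations $000110011000$, it acts on the four electrons as $1-2P^2$, where $P^2$ projects on total spin 2. Two such patterns cannot share an electron, so these factors commute and $U^2=1$. The operator $U$ has all the symmetries of $H$. The Hamiltonian $\tilde H=UHU$ has finite range and its ground states are $U\Psi$. Its correlations at $v=t$ are given by Eq.~(\ref{boundary}), with $O$ replaced by the local operator $UOU$.

The amplitude $\langle O^+\rangle_\rho$ is invariant under translations and spin rotations of $O$, and it changes sign under reflection. For the last property, note that reversing $n$ and $n-2$ fermion operators gives opposite signs, while $a_0+a_1$ is unchanged by rule (ii). A BCS singlet is even under reflection about its center, and it remains so after conjugation by $U$. A triplet remains a triplet. Hence all BCS correlations of $\tilde H$ decay exponentially.

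For $O=U\Delta^{comp}U$ the amplitude is a polynomial in $\rho$. An initial pattern with $n$ electrons contributes at order $\rho^{n-1}$, and it contributes only if some factor of $U$ acts. Since $\Delta^{comp}$ needs three adjacent electrons, a factor can act before the removal only if $n\ge7$. It can act after the removal only if $n\ge6$.

For $n=6$ the four remaining electrons form the pattern $110011$. The removed pair was either in its middle, or directly to its left, or directly to its right. The spin map is $(1-2P^2)K$, where $K$ comes from Eq.~(\ref{comp}) and has zero amplitude by itself. Up to a common phase, the rows of $P^2K$ in the three cases are
\begin{equation}
u=(0,1,-1,-1,1,0),\qquad(-\tfrac12,-\tfrac12,1,0,0,0),\qquad(0,0,0,1,-\tfrac12,-\tfrac12).
\end{equation}
These follow from the $S^z$ term of Eq.~(\ref{comp}) and the condition $\sum_ku_k=0$ imposed by rotation invariance. By Eq.~(\ref{f}), $\sum_ku_kf_k$ equals $-4f$, $3f/2$ and $3f/2$, with sum $-f$. Equation~(\ref{five}) then gives
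\begin{equation}
|\langle(U\Delta^{comp}U)^+\rangle_\rho|=5f\rho^5+O(\rho^6).
\end{equation}
The polynomial is not identically zero, so it has finitely many roots. With Eq.~(\ref{boundary}) this proves d).

\underline{In conclusion}, the symmetry in time of the uniform gap function is set by the relative mirror parity of the ground states with $N$ and $N-2$ electrons. In the open $t$-$J$-$h$ chain the two parities are equal at every doping. We have constructed a one-band chain in which they are opposite. Its {\it odd} correlations are those of a hard-core boson pair, and at the boundary of phase separation they have long-range order while all BCS correlations decay exponentially. In a locally modified model the same holds for the composite operator of Ref.~\cite{bb}. The exchange range of 28 sites was chosen to keep the classification of the ground states short, and we have not tried to minimize it. We have not proved stability under general perturbations. Whether second-neighbor hopping alone can produce the same parity remains open.

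\end{document}
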